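# Uniformly Best Networks under Node Failures: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The designer of a network rarely knows how likely its nodes are to fail. Suppose that nodes fail independently with a common probability, and call a network reliable to the extent that its surviving nodes are likely to remain connected. A network is *uniformly best* if, for every failure probability, it is most reliable among all networks with the same numbers of nodes and links. The problem of identifying these networks dates from the early 1990s and has been solved only in special cases. We solve it for all numbers of nodes and links. The connected uniformly best networks are the complete multipartite networks whose cell sizes satisfy one explicit inequality, together with the Turán networks to which a sufficiently small star has been added inside one cell. We determine the exact threshold for the size of the star. It follows that, on $n$ nodes, a uniformly best network exists for only $\frac12 n\ln n+O(n)$ link counts. Moreover, every uniformly best network maximizes the number of connected induced subgraphs of each order.

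## 1 Introduction

A designer with a fixed budget of links must decide where to place them. When links are dependable and nodes are not, a natural goal is to keep the surviving nodes connected to one another. The best placement generally depends on the failure probability, which may be hard to estimate. It is therefore useful to know when one network is best for all failure probabilities.

The two ends of the probability range make different demands. When failures are rare, the network needs high connectivity, so no node may have a degree much below the average. When failures are frequent, it needs many connected triples, which often calls for unequal degrees. A uniformly best network must meet both demands and remain optimal in between.

We ask three questions. First, which networks are uniformly best? Second, for which numbers of nodes and links does one exist? Third, is such a network also optimal conditional on each possible number of survivors?

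**Contribution of the paper.** We answer all three questions for every number of nodes.

**New uniformly best networks.** Take a Turán network, that is, a complete multipartite network whose cells differ in size by at most one, and add a star with $s$ links inside one cell. We prove that the result is uniformly best for $s$ up to about half the cell size. When all cells have the same size $K$, the range extends to
$$s\le \tfrac12\bigl(K+1+\sqrt{K-2}\bigr).$$
We also determine exactly which complete multipartite networks are uniformly best.

**A complete classification.** Our main result, Theorem 4, shows that there are no other connected uniformly best networks. It also shows that each of them is optimal conditional on every number of survivors.

**Existence.** The classification decides existence for every link count. Of the roughly $n^2/2$ link counts on $n$ nodes, $\frac12n\ln n+O(n)$ admit a uniformly best network. At most four of these lie between $n-1$ and $n^2/4$.

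Section 2 discusses earlier work, and Section 3 sets up the model. Section 4 defines the relevant networks and the optimization problem. Sections 5 and 6 give sufficient and necessary conditions, and Section 7 combines them. Section 8 concludes. The proofs are in Appendix A.

## 2 Related Literature

Our reliability measure is known as residual node connectedness reliability, or simply node reliability (Stivaros, 1990; Boesch, Satyanarayana and Suffel, 1991). It is NP-hard to compute (Sutner, Satyanarayana and Suffel, 1991), and it need not be monotone in the survival probability (Brown and Mol, 2018).

The closest work concerns particular families. Stars, complete networks with a matching removed, and Turán networks have long been known to be uniformly best; see Stivaros (1990) and Goldschmidt, Jaillet and LaSota (1994). The latter paper adds the complete bipartite networks with cell sizes $b,b+2$ and shows that most sparse classes contain no uniformly best network. Liu, Cheng and Liu (2000) add the cell sizes $b,b+1,b+2$. Yu, Shao and Meng (2010) extend this to $b,b+1,\dots,b+1,b+2$ and show that the last cell cannot be enlarged further. These families cover $O(n)$ link counts on $n$ nodes, and all are complete multipartite. Theorem 4 contains these results and decides every remaining case.

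A second line of work treats rare failures by constructing networks with few minimum node cuts (Smith and Doty, 1990). Its starting point is the theorem of Harary (1962) on maximum connectivity, which is the only outside result that our proofs require. For link failures, Boesch (1986) conjectured that uniform optimality forces optimality of every coefficient of the reliability polynomial; see the survey by Romero (2022). We prove the counterpart for node failures.

Several of our tools have precedents. Induction by deleting a node of extreme degree is standard in this area, and replacing one node by a copy of another is the symmetrization of Zykov (1949). A cell-by-cell decomposition like that of Lemma 1 is used by Lombardi, Ciardiello and Liu (2026, Lemma 1) for a distance-based objective on complete multipartite networks. Turán networks with a few links added inside one cell also occur in the problem of minimizing the number of cliques (Lovász and Simonovits, 1983).

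## 3 The Model

A *network* $g$ is a simple graph on a set $V$ of $n$ nodes. We write $|g|$ for its number of links and $g[S]$ for the subnetwork induced by $S\subseteq V$. A nonempty set $S$ is *connected* or *disconnected* according as $g[S]$ is. A set of links is a *star* if some node lies on all of them. A star may be empty.

**Assumption 1 (Failure).** Links never fail. Nodes survive independently with a common probability $p\in(0,1)$. We put $q=1-p$.

**Definition 1 (Reliability).** The reliability $R(g,p)$ is the probability that the set of survivors is nonempty and connected.

Let $D_j(g)$ be the number of disconnected sets of $j$ nodes. Then
$$R(g,p)=1-q^n-q^n\sum_{j=2}^n D_j(g)\,(p/q)^j. \tag{1}$$
Since $D_2(g)=\binom n2-|g|$, only the terms with $j\ge3$ distinguish networks with equal numbers of nodes and links.

## 4 Network Classes and the Optimization Problem

### 4.1 Cells and Complete Multipartite Networks

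**Definition 2 (Cells).** The *cells* of $g$ are the node sets of the components of its complement. The network is *complete multipartite* if no cell contains a link. It is then denoted by $g_{a_1,\dots,a_r}$, where $a_1,\dots,a_r$ are the cell sizes.

Nodes in different cells are always linked, so the objective separates across cells.

**Lemma 1 (Additivity).** *If every node of $W\subseteq V$ is linked to every node outside $W$, then $D_j(g)=D_j(g[W])+D_j(g[V\setminus W])$. In particular, $D_j(g)$ is the sum of $D_j(g[A])$ over the cells $A$.*

### 4.2 Benchmark Networks

**Definition 3 (Nearly balanced networks).** A complete multipartite network $g_{a_1,\dots,a_r}$ with largest cell size $K$ is *nearly balanced* if
$$\sum_{t:\,a_t<K}a_t\,(K-1-a_t)<K. \tag{2}$$

The *Turán network* $T_{n,r}$ is the complete multipartite network with $n$ nodes and $r$ cells whose sizes differ by at most one. For $n\le r$ we take it to be complete. Every Turán network is nearly balanced.

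**Definition 4 (Augmented Turán networks).** An *$s$-augmentation* of $T_{n,r}$ is obtained by adding a star with $s$ links inside one cell of $T_{n,r}$. For $K\ge2$ and $2\le r<n$, put
$$\sigma(K)=\Bigl\lfloor \frac{K+1+\sqrt{K-2}}2\Bigr\rfloor,\qquad 
s^*(n,r)=\begin{cases}\lfloor n/(2r)\rfloor,& r\nmid n,\\ \sigma(n/r),& r\mid n.\end{cases}$$

**Lemma 2.** *The following statements hold.*

1. *Condition (2) holds exactly when the cells of size at most $K-2$ are one of the following: none; one cell of size $1$ or $K-2$; one cell of size $2$, with $K=5$; or two cells of size $1$, with $K=3$.*
2. *For $j\ge2$, a network with $s$ links has at most $\binom s{j-1}$ connected sets of $j$ nodes. Equality holds if the links form a star, and for $j=3$ only then.*
3. *Every $s$-augmentation $g$ of $T_{n,r}$ satisfies $D_j(g)=D_j(T_{n,r})-\binom s{j-1}$ for $j\ge2$.*

### 4.3 The Optimization Problem

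A *competitor* of $g$ is a network with the same numbers of nodes and links.

**Definition 5 (Optimality).** A network $g$ is *uniformly best* if $R(g,p)\ge R(g',p)$ for every competitor $g'$ and every $p\in(0,1)$. It is *coefficientwise best* if $D_j(g)\le D_j(g')$ for every competitor $g'$ and every $j$.

By (1), a coefficientwise best network is uniformly best. If there are fewer than $n-1$ links, Lemma 2 shows that a star with isolated nodes is coefficientwise best and uniquely minimizes $D_3$. The problem therefore concerns networks with at least $n-1$ links.

The first three of the following necessary conditions are standard.

**Proposition 1.** *Let $g$ be uniformly best, with $n\ge2$.*

1. *The network $g$ minimizes $D_3$ among its competitors.*
2. *If $g'$ is a competitor and $j$ is the largest index with $D_j(g)\ne D_j(g')$, then $D_j(g)<D_j(g')$.*
3. *If $|g|\ge n-1$, then $g$ is connected and its minimum degree exceeds $2|g|/n-1$.*
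4. *If $W$ is a union of cells, then $g[W]$ is uniformly best.*

## 5 Sufficient Conditions

### 5.1 Nearly Balanced Networks

We begin with a bound that also applies to networks with additional links.

**Theorem 1.** *Let $g_0$ be nearly balanced, with largest cell size $K$. If $g$ has the same number of nodes and $|g_0|+z$ links, where $z\ge0$, then*
$$D_j(g)\ge D_j(g_0)-z\binom{K-2}{j-2}\qquad(j\ge3).$$
*In particular, $g_0$ is coefficientwise best.*

Here and below, $\binom ab=0$ whenever $a<b$, including when $a$ is negative.

### 5.2 Augmented Turán Networks

The same induction does not directly handle augmented networks. Deleting nodes shrinks the cells while the number of extra links may stay fixed, so the induction leaves the range in which a star is optimal. We therefore prove a bound for every number of extra links, with an error term that vanishes in the desired range.

**Theorem 2.** *Let $r\ge2$, $n\ge1$, $s\ge0$ and $k=\lceil n/r\rceil-1$. Define*
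$$\eta(n,s)=\begin{cases}
\max\{1,\,s-\sigma(k)\},& r\nmid n\text{ and }k/2<s<k,\\
\max\{0,\,s-\sigma(k+1)\},& r\mid n\text{ and }s<k,\\
0,&\text{otherwise.}\end{cases}$$
*Every network $g$ with $n$ nodes and $|T_{n,r}|+s$ links satisfies*
$$D_j(g)\ge D_j(T_{n,r})-\binom s{j-1}-\sum_{i=1}^{\eta(n,s)}\binom{k-1-i}{j-3}\qquad(j\ge3).$$

Since $\eta(n,s)=0$ for $s\le s^*(n,r)$, Lemma 2 gives the following consequence.

**Corollary 1.** *For $2\le r<n$ and $s\le s^*(n,r)$, every $s$-augmentation of $T_{n,r}$ is coefficientwise best.*

## 6 Necessary Conditions

### 6.1 The Structure of a Cell

In a network with a single cell and no isolated node, the demands of rare and frequent failures always conflict.

**Theorem 3.** *Suppose that $g$ has a single cell, has no isolated node, and minimizes $D_3$ among its competitors. Then its minimum degree is at most $2|g|/n-1$.*

Each cell of a uniformly best network is itself uniformly best, so few possibilities remain.

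**Corollary 2.** *In a uniformly best network, at most one cell contains links. These links form a star that misses at least one node of the cell.*

### 6.2 The Threshold for Equal Cells

When the cells have different sizes, the degree condition in Proposition 1 limits the size of the star. When they are equal, the limit comes from a competitor with fewer minimum node cuts.

**Proposition 2.** *If $\sigma(K)<s\le K-2$, then the $s$-augmentation of $T_{2K,2}$ is not uniformly best.*

## 7 The Classification

### 7.1 Characterization

The necessary and sufficient conditions coincide.

**Theorem 4.** *For a network $g$ with $n\ge2$ nodes and at least $n-1$ links, the following are equivalent.*

1. *The network $g$ is uniformly best.*
2. *The network $g$ is coefficientwise best.*
3. *The network $g$ is a nearly balanced complete multipartite network, or an $s$-augmentation of $T_{n,r}$ with $2\le r<n$ and $1\le s\le s^*(n,r)$.*

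By the second condition, these networks remain optimal under any failure distribution in which the probability of a survivor set depends only on its size.

### 7.2 Existence

**Corollary 3.** *The uniformly best networks with $n-1\le|g|\le n^2/4$ are exactly $g_{1,n-1}$, the networks $g_{a,b}$ with $a+b=n$ and $|a-b|\le2$, and, for $n=7$, the network $g_{2,5}$.*

**Corollary 4.** *The number of link counts for which a uniformly best network on $n$ nodes exists is $\frac12n\ln n+O(n)$.*

Table 1 illustrates the classification.

*Table 1. The link counts $m\ge11$ that admit a uniformly best network on twelve nodes.*

| $m$ | A uniformly best network |
|---|---|
| 11 | $g_{1,11}$ |
| 35 | $g_{5,7}$ |
| 36–40 | $T_{12,2}$ with a star of 0 to 4 links |
| 41 | $g_{1,5,6}$ |
| 45 | $g_{2,5,5}$ |
| 47 | $g_{3,4,5}$ |
| 48–51 | $T_{12,3}$ with a star of 0 to 3 links |
| 53 | $g_{2,3,3,4}$ |
| 54–56 | $T_{12,4}$ with a star of 0 to 2 links |
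| 57–58 | $T_{12,5}$ with a star of 0 or 1 links |
| 59 | $g_{1,2,2,2,2,3}$ |
| 60–66 | $T_{12,r}$ for $6\le r\le12$ |

## 8 Concluding Remarks

We have determined all uniformly best networks under independent node failures. Two related problems lie outside the classification.

*A known failure probability.* For most link counts, the optimal network changes with $p$. Our results do not identify it for a given $p$.

*Approximate optimality.* When no uniformly best network exists, one can minimize the largest loss of reliability over all $p$. Theorem 2 bounds this loss for augmented Turán networks beyond the threshold, but we do not determine the smallest possible loss.

## Appendix A. Proofs

### Proofs for Section 4

**Proof of Lemma 1.** A set that meets both $W$ and $V\setminus W$ contains a spanning complete bipartite subnetwork and is therefore connected. ∎

**Proof of Lemma 2.** For part 1, a cell of size $K-1$ contributes nothing to (2). A cell of size $1$ or $K-2$ contributes $K-2$, and a cell of size strictly between these contributes at least $2(K-3)$. The list follows.

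For part 2, a connected set of $j$ nodes is determined by the $j-1$ links of any of its spanning trees. This gives the bound, which a star attains. Equality for $j=3$ requires that every two links share a node and that there be no triangle. The links then form a star.

Part 3 follows from part 2 and Lemma 1. ∎

**Proof of Proposition 1.** Parts 1 and 2 follow from (1) by letting $p$ tend to $0$ and to $1$.

For part 3, let $\kappa=\lfloor2|g|/n\rfloor\ge1$. Harary (1962) proved that for $2\le\kappa<n$ there is a $\kappa$-connected graph with $n$ nodes and $\lceil\kappa n/2\rceil$ links. Adding links to this graph, or to a tree if $\kappa=1$, gives a competitor with $D_j=0$ for all $j>n-\kappa$. By part 2, the same holds for $g$, so $g$ is connected. A node of degree less than $\kappa$ and the nodes not linked to it would form a disconnected set of more than $n-\kappa$ nodes. Hence the minimum degree is at least $\kappa$.

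For part 4, suppose that a competitor of $g[W]$ is more reliable for some $p$. Substituting it for $g[W]$ improves $g$ at the same $p$, by (1) and Lemma 1. ∎

### Conventions for the Remaining Proofs

From now on, $h$ denotes the complement of $g$. The words *edge*, *adjacent*, *neighbor* and *degree* refer to $h$, whereas *link* refers to $g$. We write $d(v)$, $N(v)$ and $N[v]=N(v)\cup\{v\}$ for degrees and neighborhoods in $h$. Two nodes are *twins* if they have the same closed neighborhood. The equivalence classes of this relation are called *classes*.

A set is *bad* if it is disconnected in $g$. Equivalently, it splits into two nonempty parts with all edges between them present in $h$. In particular, a set of at least two nodes is bad if one of its nodes is adjacent to all the others. We put $B_j(h)=D_j(g)$.

If $h$ has maximum degree $k$, the degree condition in part 3 of Proposition 1 reads
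$$\sum_{v}\bigl(d(v)-k+1\bigr)>0. \tag{3}$$

### Proofs for Section 5

Fix $j\ge3$. For integers $x$, write
$$\varphi(x)=\binom x{j-1},\qquad\psi(x)=\binom x{j-2},\qquad\chi(x)=\binom x{j-3}.$$
These functions are nonnegative and nondecreasing. They satisfy $\varphi(x+1)-\varphi(x)=\psi(x)$ and $\psi(x+1)-\psi(x)=\chi(x)$. Let $b(v)$ be the number of bad $j$-sets containing $v$, so that $B_j(h)=B_j(h-v)+b(v)$.

**Lemma 3.** *Every node satisfies $b(v)\ge\varphi(d(v))$. Moreover, let $w_1,\dots,w_\ell$ be distinct neighbors of $v$, each of degree $c$.*

*(a) If $w_i$ is adjacent to $e_i$ of the nodes $w_1,\dots,w_{i-1}$, then*
$$b(v)\ge\sum_{i=1}^\ell\psi(c-1-e_i)+\varphi(d(v)-\ell).$$

*(b) If each $w_i$ has a neighbor outside $N[v]$, then*
$$b(v)\ge\varphi(d(v))+\psi(c-1)-\psi(c-1-\ell).$$

**Proof.** The first bound counts the $j$-subsets of $N[v]$ that contain $v$.

For (a), count for each $i$ the $j$-subsets of $N[w_i]$ that contain $v$ and $w_i$ and avoid $w_1,\dots,w_{i-1}$. Then count the $j$-subsets of $N[v]$ that contain $v$ and avoid every $w_i$. These are disjoint families of bad sets.

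For (b), fix a neighbor $z_i\notin N[v]$ of $w_i$. At least $\chi(c-1-i)$ of the $j$-subsets of $N[w_i]$ contain $v,w_i,z_i$ and avoid $w_1,\dots,w_{i-1}$. None of them lies in $N[v]$. Sum over $i$ and add the first bound. ∎

**Proof of Theorem 1.** We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and $k=K-1$.

Delete a node from a largest cell of $g_0$ to obtain $g_0'$. This network is nearly balanced. Indeed, if a cell of size $K$ remains, both sides of (2) are unchanged. Otherwise the right side falls by one, while the left side either is zero or falls by at least one. Also, $D_j(g_0)=D_j(g_0')+\varphi(k)$.

Let $e_0$ be the number of edges in the complement of $g_0$. By (2),
$$2e_0-n(k-1)=\sum_ta_t(a_t-K+1)>0.$$
Let $v$ be a node of maximum degree $d$ in $h$. Then $g-v$ has $|g_0'|+z'$ links, where $z'=z+d-k$. We claim that $z'\ge0$. This is clear if $d\ge k$. If $d<k$, the inequality $nd\ge2e_0-2z$ gives
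$$2z>n(k-1-d)\ge2(k-1-d),$$
so $z\ge k-d$.

By induction, $B_j(h-v)\ge D_j(g_0')-z'\psi(k-1)$. By convexity of $\varphi$,
$$b(v)\ge\varphi(d)\ge\varphi(k)+(d-k)\psi(k-1).$$
Adding these inequalities proves the theorem. ∎

**Proof of Theorem 2.** Fix $r$ and write
$$L(n)=D_j(T_{n,r}),\qquad E(n,s)=\sum_{i=1}^{\eta(n,s)}\chi(k-1-i).$$
Then $L(n)=L(n-1)+\varphi(k)$, and each term of $E(n,s)$ is at most $\chi(k-2)$. The definition of $\sigma$ gives
$$\sigma(k)\ge k/2,\qquad\sigma(k+1)\le\sigma(k)+1\qquad(k\ge2). \tag{4}$$
We prove $B_j(h)\ge L(n)-\varphi(s)-E(n,s)$ by induction on $n$.

If $n\le r$, then $L(n)=0$ and there is nothing to prove. Let $n>r$. The case $s=0$ follows from Theorem 1. If $s\ge k$, apply Theorem 1 to the network obtained from $T_{n-1,r}$ by adding a cell of size one. It is nearly balanced and has $|T_{n,r}|+k$ links, so
$$B_j(h)\ge L(n)-\varphi(k)-(s-k)\psi(k-1)\ge L(n)-\varphi(s).$$

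We may thus assume $1\le s\le k-1$. Put $\ell=k-s\ge1$. If a node $v$ has degree $d\ge\ell$, then $g-v$ has $|T_{n-1,r}|+(d-\ell)$ links. Define the *surplus* of $v$ by
$$\beta(v)=b(v)-\varphi(k)+\varphi(s)-\varphi(d-\ell).$$
By induction, it suffices to find a node of degree $d\ge\ell$ with
$$\beta(v)\ge E(n-1,d-\ell)-E(n,s). \tag{5}$$
For a node of degree $k+z$ with $z\ge0$, Lemma 3 gives
$$\beta(v)\ge\sum_{i=0}^{z-1}\bigl[\psi(k+i)-\psi(s+i)\bigr]\ge z\min\{\ell,2\}\,\chi(k-2). \tag{6}$$

**Case 1: $r\nmid n$.** Write $n=rk+a$ with $1\le a<r$. The definition of $\eta$ and (4) give $\eta(n-1,s+z)\le\eta(n,s)+z$ for $z\ge0$. Hence
$$E(n-1,s+z)\le E(n,s)+z\chi(k-2).$$
By (6), every node of degree at least $k$ satisfies (5).

Suppose therefore that all degrees are at most $k-1$, and call a node *full* if its degree is $k-1$. Counting edges gives
$$0\le\sum_v\bigl(k-1-d(v)\bigr)=2s-a(k+1).$$
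Thus $a=1$, and the sum equals $k-1-2\ell$. The closed neighborhood of a full node has $k$ nodes, so at least $2\ell+1$ of them are full.

Since $2s>k$, we have $\eta(n-1,s')\le\eta(n,s)-1$ for $0\le s'<s$. The terms of $E(n-1,s')$ begin with $\chi(k-3)$, so $E(n-1,s')\le E(n,s)-\chi(k-2)$. It therefore suffices to find a node of degree at least $\ell$ with $\beta(v)\ge-\chi(k-2)$.

Suppose first that two adjacent full nodes $u,w$ are not twins. If the class of $u$ has at least $\ell$ nodes, then $w$ has $\ell$ full neighbors that are not its twins. Otherwise $u$ has $\ell$ such neighbors. Let $v$ be the node so obtained. Each of these neighbors has a neighbor outside $N[v]$, so Lemma 3(b) gives
$$b(v)\ge\varphi(k-1)+\psi(k-2)-\psi(s-2).$$
Consequently, $\beta(v)\ge-\chi(k-2)+\chi(s-2)$, as required.

Suppose next that there are no edges between distinct classes of full nodes. Every closed neighborhood $N[v]$ contains a full node. Otherwise it would contribute at least $(k-1-d(v))+d(v)=k-1$ to a sum equal to $k-1-2\ell$. The closed neighborhoods of full nodes therefore cover $V$. They have size $k\ge2$, and $n=rk+1$, so two distinct ones meet.

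A node $v$ in their intersection is adjacent to two entire classes of full nodes, each of size at least $2\ell+1$. Apply Lemma 3(a) to $\ell$ nodes of the first class, followed by one node of the second. With $d=d(v)$, this gives
$$b(v)\ge\varphi(k-1)-\varphi(s-1)+\psi(k-2)+\varphi(d-\ell-1).$$
Hence
$$\beta(v)\ge-\chi(k-2)+\psi(s-1)-\psi(d-\ell-1)\ge-\chi(k-2).$$

**Case 2: $r\mid n$.** Write $n=rK$ with $K=k+1$. By (4), every $s'\ge0$ satisfies
$$\eta(n-1,s')\le\max\{1,\,s'+1-\sigma(K)\}\le\eta(n,s)+1+\max\{0,s'-s\}. \tag{7}$$

A node of degree $k+z$ with $z\ge1$ satisfies (5). For $\ell\ge2$, this follows from (6), (7) and $2z\ge z+1$. For $\ell=1$, it follows from (6) and $E(n-1,s+z)=0$.

We may thus assume that all degrees are at most $k$. In this case, call a node *full* if its degree is $k$, and call $k-d(v)$ the *deficiency* of $v$. The deficiencies sum to $2s$. By (7), we are done if some node of degree at least $\ell$ has $\beta(v)\ge\chi(k-2)$.

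*Step 1: two reductions.* If a full node $v$ has a full neighbor that is not its twin, Lemma 3(b) gives $\beta(v)\ge\chi(k-2)$. We may therefore assume:

(A) There are no edges between distinct classes of full nodes.

If $v$ has at least $\ell$ full neighbors, Lemma 3(a) gives
$$b(v)\ge\sum_{i=1}^\ell\psi(k-i)+\varphi(d(v)-\ell),\qquad\text{that is,}\qquad\beta(v)\ge0. \tag{8}$$
Suppose in addition that $v$ is not full and has full neighbors $w_1,w_2$ in different classes. These are nonadjacent by (A). If $\ell\ge2$, listing them first replaces the term $\psi(k-2)$ in (8) by $\psi(k-1)$. If $\ell=1$, applying Lemma 3(a) to both gives $\beta(v)\ge\psi(k-1)-\psi(d(v)-2)$. In either case $\beta(v)\ge\chi(k-2)$. We may therefore also assume:

(B) If a non-full node has at least $\ell$ full neighbors, they all lie in one class.

*Step 2: a partition.* Call a class of full nodes *large* if it has at least $\ell$ nodes, and call the closed neighborhood of a large class a *block*. Each block has $K$ nodes. By (A) and (B), no node of a block is adjacent to a full node outside the class of that block. In particular, the blocks are disjoint.

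There are at least $r-1$ blocks. Otherwise at least $2K$ nodes lie outside them, and at least $2K-2s=2\ell+2$ of these are full. Each such full node has at least $K-(\ell-1)=s+2$ non-full neighbors. By (B), each of those neighbors has at most $\ell-1$ full neighbors. Since at most $2s$ nodes are non-full, we obtain $(2\ell+2)(s+2)\le2s(\ell-1)$, which is false.

Fix blocks $A_1,\dots,A_{r-1}$ with classes $X_1,\dots,X_{r-1}$. Put $Y_i=A_i\setminus X_i$, and let $Z$ be the set of the remaining $K$ nodes.

If every $Y_i$ is empty, the blocks $A_i$ are complete components of $h$, and $g[Z]$ has $s$ links. Lemmas 1 and 2 then give $B_j(h)\ge L(n)-\varphi(s)$.

We may thus assume $Y_1\ne\emptyset$. Every node of $Y_1$ has degree between $\ell$ and $k-1$ and satisfies (8). If $s>\sigma(K)$, the first inequality in (7) gives $\eta(n-1,s')\le\eta(n,s)$ for $s'<s$. Such a node then satisfies (5).

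*Step 3: the range $s\le\sigma(K)$.* It suffices to find $r$ pairwise nonadjacent nodes, of which $r-1$ are full and the remaining node $v$ satisfies $\ell\le d(v)\le k-1$ and $\beta(v)\ge0$.

To see this, delete $v$ and then the full nodes. The remaining network has $rk$ nodes and $|T_{rk,r}|+s'$ links, where $s'=d(v)-\ell\le s-1\le\sigma(k)$. Thus $E(rk,s')=0$, and induction gives
$$B_j(h)\ge b(v)+(r-1)\varphi(k)+L(rk)-\varphi(s')\ge L(n)-\varphi(s).$$

If $Z$ contains a full node, take that node, a node $v\in Y_1$, and one node from each of $X_2,\dots,X_{r-1}$.

Suppose that $Z$ contains no full node. Put $y=2s-K\ge0$ and $y_i=|Y_i|$, so that $\sum_iy_i\le y$. Let $\delta_i\ge y_i$ be the total deficiency of $A_i$, and put $f_i=|g[A_i]|\le\binom{y_i}2$ and $f=|g[Z]|$.

Exactly $2f_i-\delta_i$ edges leave $A_i$, and exactly $2f-(2s-\sum_i\delta_i)$ edges leave $Z$. Every edge leaving $Z$ also leaves some $A_i$. Therefore
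$$f\le s+\sum_i(f_i-\delta_i)\le s+\sum_i\frac{y_i(y_i-3)}2\le s+\max\Bigl\{0,\frac{y(y-3)}2\Bigr\}.$$
If $y\le3$, this gives $f\le s\le K-2$. If $y>3$, then $s\le\sigma(K)$ gives $(y-1)^2\le K-2$, and so
$$f\le\frac{K-1+(y-1)^2}2<K-1.$$

In both cases $f\le K-2$, so at least two components of $g[Z]$ are trees. No component is a single node, since that node would be full. Some tree component therefore has between $2$ and $K/2\le s$ nodes.

Let $v$ be a leaf of this tree. Then $d(v)=k-1$. Every connected $j$-set of $g[Z]$ containing $v$ also contains the node to which $v$ is linked, so there are at most $\psi(s-2)$ such sets. Hence $b(v)\ge\varphi(k)-\psi(s-2)$, which gives $\beta(v)\ge0$. Take $v$ together with one node from each $X_i$. ∎

### Proofs for Section 6

Call $h$ a *minimizer* if it minimizes $B_3$ among graphs with the same numbers of nodes and edges. A triple is bad exactly when it spans at least two edges. Put
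$$\rho(u,v)=\bigl|N[u]\,\triangle\,N[v]\bigr|.$$
This function satisfies the triangle inequality. Deleting an edge $uv$ lowers $B_3$ by exactly $\rho(u,v)$.

Let $e(S,S')$ count the edges between disjoint sets $S$ and $S'$, and put $\partial(S)=e(S,V\setminus S)$. The number of bad triples containing $v$ is
$$\binom{d(v)}2+e\bigl(N(v),V\setminus N[v]\bigr). \tag{9}$$
For $S\ni v$ with $|S|=d(v)+1$, let $h(v,S)$ be obtained by changing the edges at $v$ so that its closed neighborhood becomes $S$. This preserves the number of edges, and (9) gives
$$B_3(h(v,S))-B_3(h)=\partial(S)-\partial(N[v])-|N[v]\setminus S|. \tag{10}$$
We abbreviate $S\cup\{w\}$ and $S\setminus\{w\}$ to $S+w$ and $S-w$.

**Lemma 4.** *Let $h$ be a minimizer.*

*(a) Adjacent nodes of equal degree are twins.*

*(b) Let $u,v$ be adjacent, with $d(u)=d(v)+1$ and $N[v]\not\subseteq N[u]$. For every $w\in N[u]\setminus N[v]$, both $h(v,N[u]-w)$ and $h(u,N[v]+w)$ are minimizers.*

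*(c) Let $u,v$ be distinct nonadjacent nodes of equal degree with a common neighbor $a$. Then $h(v,N[u]+v-a)$ is a minimizer. If $v$ has a twin other than itself, then $\rho(v,a)<\rho(u,a)$. Every edge $yz$ disjoint from $\{u,v\}$ satisfies $2\rho(y,z)<\rho(u,a)+\rho(v,a)$.*

**Proof.** For (a), apply (10) to $h(v,N[u])$ and $h(u,N[v])$. Both changes are nonnegative, and their sum is $-\rho(u,v)$.

For (b), put $P=N[u]\setminus N[v]$ and $Q=N[v]\setminus N[u]$, so that $|P|=|Q|+1$. For $w\notin S$ we have $\partial(S+w)-\partial(S)=d(w)-2|N(w)\cap S|$. By (10), the two changes therefore sum to
$$2|N(w)\cap P|-2|N(w)\cap Q|-2|Q|\le0.$$
Both are nonnegative, so both vanish.

For (c), let $h^u$ be obtained by making $v$ adjacent to exactly the nodes of $N[u]$. Define $h^v$ symmetrically. Each has one more edge than $h$. Put $\alpha_u=B_3(h^u)-B_3(h)$ and $\alpha_v=B_3(h^v)-B_3(h)$.

In the sum $\alpha_u+\alpha_v$, all contributions cancel except those of triples containing both $u$ and $v$. Hence
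$$\alpha_u+\alpha_v=2d(u)-2|N(u)\cap N(v)|=\rho(u,v)-2.$$
Since $h$ is a minimizer, deleting an edge of $h^u$ lowers $B_3$ by at most $\alpha_u$. Deleting $va$ lowers it by $\rho(u,a)-1$. Thus $\rho(u,a)-1\le\alpha_u$, and symmetrically $\rho(v,a)-1\le\alpha_v$. The triangle inequality forces equality in both. This proves the first assertion.

If $v'\ne v$ is a twin of $v$, deleting $v'a$ from $h^u$ lowers $B_3$ by $\rho(v,a)+1$. This is at most $\alpha_u=\rho(u,a)-1$, which proves the second assertion.

Finally, the amounts by which deleting $yz$ lowers $B_3(h^u)$ and $B_3(h^v)$ sum to $2\rho(y,z)$. This sum is at most $\alpha_u+\alpha_v=\rho(u,a)+\rho(v,a)-2$. ∎

**Proof of Theorem 3.** The graph $h$ is a connected minimizer in which no node is adjacent to all others. Let $k$ be its maximum degree. If $k\le2$, then $h$ is a path or cycle with at least four nodes, contrary to Lemma 4(a). Hence $k\ge3$.

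Put $\omega(S)=\sum_{v\in S}(d(v)-k+1)$. We must show that $\omega(V)\le0$. Suppose instead that $\omega(V)>0$.

Call a node *full*, *middle* or *low* according as its degree is $k$, is $k-1$, or is smaller. These nodes contribute $1$, $0$ and at most $-1$ to $\omega$, respectively. For a full node $u$, call a middle node $y$ with $N[y]\subseteq N[u]$ an *inner node* of $N[u]$.

**Claim.** *Every full node $u$ satisfies $\omega(N[u])\le0$. If $N[u]$ has no inner node, then $\omega(N[u])\le-1$.*

Put $A=N[u]$, and let $X$ be the class of $u$. By Lemma 4(a), $X$ contains all full nodes of $A$. Let $W$ be the set of nodes of $A$ with a neighbor outside $A$. It is nonempty and disjoint from $X$.

*Step 1: middle nodes in $W$.* Suppose that $v\in W$ is middle. Put $P=A\setminus N[v]$, so that $|P|\ge2$. By Lemma 4(b), the graphs $h(u,N[v]+w)$ and $h(v,A-w)$ are minimizers for every $w\in P$. We apply Lemma 4(a) to them.

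In the first graph, any other node of $X$ would be adjacent to $u$ and have the same degree, without being its twin. Hence $X=\{u\}$. The same argument in the second graph shows that $v$ has no other twin in $h$, and hence no middle neighbor.

If $y\in P$ is middle, choose $w\ne y$. In the second graph, $y$ has degree $k$ and is adjacent to $u$, so it is a twin of $u$ there. Hence $N[y]=A-v$ in $h$.

Thus each of the $k-1\ge2$ nodes of $A\setminus\{u,v\}$ is inner or low, and $\omega(A)$ is at most $1$ minus the number of low ones. The claim follows unless all of them are inner. In that event $W=\{v\}$, and only the first assertion remains to be proved.

*Step 2: the remaining cases.* We may now assume that $W$ is a single node or consists of low nodes. For the second assertion, we may assume that every node of $A\setminus X$ is low.

Choose $v\in W$ with the most neighbors outside $A$. Put
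$$Q=N(v)\setminus A,\qquad C=N(v)\cap A,\qquad P=A\setminus N[v],\qquad O=V\setminus(A\cup Q).$$
Let $\tau=k-d(v)\ge1$, so that $|P|=|Q|+\tau$. Split $P$ into sets $P'$ and $P''$ of sizes $\tau$ and $|Q|$, placing a low node in $P'$ if $P$ contains one.

Replacing the neighborhood $C\cup Q$ of $v$ by $C\cup P''$ cannot lower $B_3$. Applying (9) and cancelling $e(C,P')$ gives
$$e(C,P'')+e(C\cup Q,O)\le e(P',P'')+e(C\cup P'',V\setminus A).$$
Put $\lambda=|W\cap(C\cup P'')|$. Since $X\subseteq C$, the choice of $v$ yields
$$|X||Q|+e(C\cup Q,O)\le(\tau+\lambda)|Q|. \tag{11}$$
The nodes counted by $\lambda$ are low. If $\mu$ is the number of low nodes in $P'$, it follows that
$$\omega(A)\le|X|+(1-\tau)-\lambda-\mu\le1-\mu.$$

If every node of $A\setminus X$ is low, then $\mu=\tau\ge2$. This proves the second assertion.

If the first assertion fails, then $\omega(A)=1$, $\mu=0$ and $|X|=\tau+\lambda$. Thus $P$ contains no low node and is disjoint from $W$. By (11), $e(C\cup Q,O)=0$. No edge therefore leaves $O$, and connectedness gives $O=\emptyset$. Every $w\in Q$ now satisfies $N[w]\subseteq N[v]\setminus X$ and is low. Hence $\omega(V)\le1-|Q|\le0$, a contradiction. This proves the claim.

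*Step 3: overlapping neighborhoods.* If the closed neighborhoods of distinct classes of full nodes are disjoint, the claim gives $\omega(V)\le0$. Hence there is a triple $(u,a,v)$ in which $u$ and $v$ are distinct nonadjacent full nodes with common neighbor $a$. The node $a$ is not full, by Lemma 4(a).

Choose such a triple with $\rho(u,a)$ as large as possible. In particular, $\rho(v,a)\le\rho(u,a)$. By Lemma 4(c), the class of $u$ is $\{u\}$.

Every other such triple $(u',a',v')$ has $u\in\{u',v'\}$. Otherwise Lemma 4(c), applied to the edge $ua$, would give
$$2\rho(u,a)<\rho(u',a')+\rho(v',a'),$$
contrary to our choice. The closed neighborhoods of the classes of full nodes other than $\{u\}$ are therefore disjoint.

We next show that $N[v]$ has no inner node. Suppose that $y$ is one. Then $y$ is not adjacent to $u$, so $y\ne a$. In the minimizer $h(u,N[v]+u-a)$, the nodes $u$ and $y$ are adjacent and have degree $k$. They are twins there, so $N[y]=N[v]-a$ in $h$.

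Now delete the edge $au$ from $h$ and add the edge $ay$. The deletion lowers $B_3$ by $\rho(u,a)$. In the final graph, the closed neighborhoods of $y$ and $a$ are $N[v]$ and $N[a]-u+y$. The addition therefore raises $B_3$ by $\rho(v,a)-2$. The net change is negative, a contradiction.

By the claim, $\omega(N[v])\le-1$. The other disjoint neighborhoods have nonpositive weight, and $u$ is the only full node outside all of these sets. Hence $\omega(V)\le1-1=0$, the final contradiction. ∎

**Proof of Corollary 2.** Let $A$ be a cell with at least two nodes. By Proposition 1, $g[A]$ is uniformly best and minimizes $D_3$. If it had at least $|A|-1$ links, part 3 of that proposition would contradict Theorem 3. It therefore has at most $|A|-2$ links, and these form a star by Lemma 2.

Suppose that two cells contain stars with $s\ge s'\ge1$ links. The first star does not span its cell, so we can extend it by one link and remove one link from the second. By Lemmas 1 and 2, this changes $D_3$ by $-s+(s'-1)<0$, which is impossible. ∎

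**Proof of Proposition 2.** The augmentation has exactly two bad sets of size $K$, namely the cells of $T_{2K,2}$, and none larger. By part 2 of Proposition 1, it suffices to construct a competitor whose only bad set of size at least $K$ is a single $K$-set.

Put $y=2s-K$. The hypotheses give $2\le y\le K-4$ and $(y-1)^2\ge K-1$. Since $s-1=(K+y-2)/2$, it follows that
$$y+1\le s-1\le\binom y2.$$
In particular, $y\ge4$. Take disjoint sets $X,Y,Z$ of sizes $K-y$, $y$ and $K$. Let $F$ be a graph on $Y$ with $s-1$ edges that contains a spanning cycle, and let $\Pi$ be a spanning path on $Z$.

Define $h'$ as follows. On $X\cup Y$, take all edges except those of $F$. On $Z$, take all edges except those of $\Pi$. Finally, join each of the $K-2$ interior nodes of $\Pi$ to exactly one node of $Y$, so that $w\in Y$ receives $d_F(w)-1\ge1$ edges. This is possible because
$$\sum_{w\in Y}(d_F(w)-1)=2(s-1)-y=K-2.$$

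The graph $h'$ has $2\binom K2-s$ edges, so its complement is a competitor. Nodes of $X$ have degree $K-1$, and all others have degree $K-2$.

Suppose that $S\ne X\cup Y$ is bad in $h'$ and $|S|\ge K$. Split it into completely joined nonempty parts $S_1,S_2$, with $S_1$ meeting $Z$. Then $S_2$ avoids $X$ and contains at most one node of $Y$. Both parts contain a node of degree $K-2$, so each has at most $K-2$ nodes and hence at least two. Thus $S_2$ meets $Z$. It follows that $S_1$ also avoids $X$ and contains at most one node of $Y$.

If neither part meets $Y$, then $S=Z$, which is not bad because $\Pi$ is connected.

If both parts meet $Y$, then two nodes of $Y$ together have at least $K-2$ neighbors in $Z$. This is impossible, because each of the other nodes of $Y$ receives at least one of the $K-2$ edges between $Y$ and $Z$.

If exactly one part meets $Y$, then $S$ omits at most one node of $Z$. The other part is a union of components of $\Pi[S\cap Z]$, so it contains an end of $\Pi$. But the ends of $\Pi$ have no neighbor in $Y$, again a contradiction. ∎

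### Proofs for Section 7

**Proof of Theorem 4.** The third condition implies the second by Theorem 1 and Corollary 1. The second implies the first by (1).

Let $g$ be uniformly best, with cell sizes $a_1,\dots,a_r$ and largest size $K$. By Corollary 2, the links inside cells form a single star with $s\ge0$ links, and each cell contains a node that lies on none of them. Since $g$ is connected, $r\ge2$.

Suppose first that some cell has fewer than $K$ nodes. Let $W$ consist of all such cells and one cell of size $K$, chosen so that $W$ contains the star. The network $g[W]$ is connected and uniformly best, and its complement has maximum degree $K-1$. Condition (3) for $g[W]$ gives
$$2s+\sum_{t:\,a_t<K}a_t(K-1-a_t)<K.$$

If $s=0$, this is (2). If $s\ge1$, no cell has size at most $K-2$, since such a cell would contribute at least $K-2$ to the sum. Hence $g$ is an $s$-augmentation of $T_{n,r}$ with $r\nmid n$. Moreover, $2s\le K-1=\lfloor n/r\rfloor$, so $s\le s^*(n,r)$.

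Suppose next that every cell has size $K$. If $s=0$, then (2) holds. Otherwise $1\le s\le K-2$. The cell containing the star and any other cell induce a uniformly best $s$-augmentation of $T_{2K,2}$. Proposition 2 gives $s\le\sigma(K)=s^*(n,r)$. ∎

**Proof of Corollary 3.** An $s$-augmentation of $T_{n,r}$ with $r\ge2$ and $s\ge1$ has more than $n^2/4$ links.

Consider a nearly balanced network with at least three cells. By Lemma 2, either $n\ge2K$ or the network is $g_{1,1,3}$. In the first case, every node has at least $n/2$ links and some node has at least $2n/3$, so $|g|>n^2/4$. In the second case, $|g|=7>25/4$.

Only nearly balanced networks with two cells remain. By Lemma 2, these are the networks listed. ∎

**Proof of Corollary 4.** By Lemma 2, there are $O(1)$ nearly balanced networks for each number of cells. Together with the link counts below $n-1$, they account for $O(n)$ values.

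All other link counts admitting a uniformly best network lie in the intervals
$$\bigl[\,|T_{n,r}|,\ |T_{n,r}|+s^*(n,r)\,\bigr],\qquad2\le r<n,$$
and every integer in these intervals admits one. Splitting one node off a largest cell of $T_{n,r}$ shows that
$$|T_{n,r+1}|-|T_{n,r}|\ge\lceil n/r\rceil-1\ge s^*(n,r).$$
The intervals therefore meet at most in their endpoints. Finally,
$$\sum_{r=2}^{n-1}s^*(n,r)=\sum_{r=2}^{n-1}\Bigl(\frac n{2r}+O\bigl(\sqrt{n/r}\bigr)\Bigr)=\tfrac12n\ln n+O(n).$$
This proves the corollary. ∎
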